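# Linear-Size $\ell_p$ Row Sparsification from Random Halfspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, for $0<p\le2$, every rank-$r$ matrix $A$ has $O(r/\epsilon^2)$ reweighted rows that approximate $\|Ax\|_p^p$ to relative error $\epsilon$ at all $x$. The constant is absolute. This recovers the bound of Song and Zhang for $1\le p\le2$ and removes their extra factor $\min\{1/p,\log(2r)\}$ for $0<p<1$. The proof uses a supporting hyperplane, $p$-stable variables, the contraction principle and the VC dimension of halfspaces. We also include the matching lower bound for fixed $0<p<2$ at polynomial accuracy.

## 1 Introduction

Let $p>0$ and $0<\epsilon<1$, and let $A\in\mathbb R^{m\times n}$ have rows $a_i^\top$. A *sparsifier* of $A$ is a weight vector $w\in[0,\infty)^m$ with

$$
(1-\epsilon)\|Ax\|_p^p\le\sum_i w_i|a_i^\top x|^p\le(1+\epsilon)\|Ax\|_p^p\qquad\text{for all }x\in\mathbb R^n.
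$$

Its rows are those of positive weight. We write $S_p(r,\epsilon)$ for the least number of rows that suffices for every matrix of rank $r$.

The bound $S_p(r,\epsilon)=O(r/\epsilon^2)$ is due to Batson, Spielman and Srivastava [BSS12] at $p=2$, and to Reis and Rothvoss [RR26] at $p=1$. Song and Zhang [SZ26] proved it for every fixed $0<p\le2$, and showed that below two it is tight at polynomial accuracy. In this paper we prove their upper bound by a different and much shorter argument, which treats all exponents at once.

### 1.1 Our Results

**Theorem 1.1** (Uniform linear bound, informal version of Theorem 4.1). *There is an absolute constant $C$ such that $S_p(r,\epsilon)\le Cr/\epsilon^2$ for all $0<p\le2$, $r\ge1$ and $0<\epsilon<1$.*

**Theorem 1.2** (Tightness, informal version of Theorem 5.1). *For fixed $0<p<2$ and $\alpha>0$, we have $S_p(r,\epsilon)=\Theta_{p,\alpha}(r/\epsilon^2)$ on the range $r^{-\alpha}\le\epsilon\le1/2$.*

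Theorem 1.1 contains both parts of [SZ26, Theorem 1.1], which are Theorems 4.1 and 5.1 there. To our knowledge, a constant that stays bounded as $p\to0$ is new. Theorem 1.2 is [SZ26, Theorem 1.2]. Its lower bound already had a short proof, which we only streamline. We do not treat the separate results of [SZ26] for $p>2$ or for finer than polynomial accuracy.

### 1.2 Related Work

Table 1 lists the closest upper bounds.

| Year | Reference | Exponent | Row count |
|---|---|---|---|
| 1990 | [Tal90] | $p=1$ | $O(r\epsilon^{-2}\log(2r))$ |
| 2012 | [BSS12] | $p=2$ | $O(r\epsilon^{-2})$ |
| 2026 | [RR26] | $p=1$ | $O(r\epsilon^{-2})$ |
| 2026 | [SZ26] | $1\le p\le2$ | $O(r\epsilon^{-2})$ |
| 2026 | [SZ26] | $0<p<1$ | $O(r\epsilon^{-2}\min\{1/p,\log(2r)\})$ |
| 2026 | [DK26a] | $1<p<2$ | $O(r\epsilon^{-2}(p-1)^{-2})$ |
| 2026 | [DK26b] | $0<p<2$ | $O_p(r\epsilon^{-2/\min\{p,1\}}\log^{O_p(1)}(2/\epsilon))$ |
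| | Theorem 1.1 | $0<p\le2$ | $O(r\epsilon^{-2})$ |

*Table 1. Upper bounds on $S_p(r,\epsilon)$.*

The proof in [SZ26] bounds the Gaussian measure of a cone using Lewis coordinates, a confined trigonometric field, the area formula and a determinant moment. It then symmetrizes by Brunn–Minkowski and applies a partial coloring theorem for bodies of large volume, following [RR26]. Small exponents require a second argument, based on fat-shattering.

Dai and Kosov [DK26a] give a proof with a similar outline for $1<p<2$, adapting the random phases of Basu, Kothari, Meka and Tudose [BKMT26]. In [DK26b] they use a Kadison–Singer type selector theorem, multiscale rounding and the Lovász local lemma. Under a Nikolskii condition, that method also gives equal weights for a range of exponents simultaneously, which ours does not. Our proof needs none of these tools.

Several of our ingredients are borrowed.

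- Deleting a constant fraction of the rows in each round goes back to Talagrand [Tal90], who also uses the contraction principle. We use the fractional form of this iteration, due to Reis and Rothvoss [RR20, RR26].
- Finding a partial coloring by optimizing a random linear function is the method of Eldan and Singh [ES18]. Vaughn [Vau26] uses a related random-sign objective for graph sparsifiers.
- Representing $\ell_p$ sums by stable variables is classical [BDK66]. Lemma 4.3 is close in spirit to stable hashing [DIIM04], which turns an $\ell_p$ distance into a collision probability.

The new step is to apply such a representation to the *dual solution* of the Eldan–Singh program.

### 1.3 Roadmap

Section 2 explains the idea, and Section 3 states four textbook facts. The upper bound is proved in Section 4 and the lower bound in Section 5.

## 2 Technical Overview

### 2.1 Dual Solutions and Halfspaces (Section 4)

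Suppose there are $N$ rows, and call $f(x):=(|a_i^\top x|^p)_{i\le N}$ an *energy vector*. We look for a weight change $z\in[-1,1]^N$ that causes relative error at most $\delta\asymp\sqrt{r/N}$ and has many entries $\pm1$. Among all changes with this error, we maximize $\langle\sigma,z\rangle$ for a random sign vector $\sigma$.

Duality gives two sums of energy vectors, $u$ and $v$, whose average entry is at most $1/\delta$. They satisfy $u_i-v_i=\sigma_i$ wherever $|z_i|<1$. It therefore suffices to show that such differences cannot reproduce random signs on most coordinates.

The vectors $u$ and $v$ may involve many queries. However, there is an increasing function $\varphi$ which, applied coordinatewise, turns *every* sum of energy vectors into an average of halfspace indicators in dimension $r$. Halfspaces have correlation only $O(\sqrt{rN})$ with random signs. After rescaling $u$ and $v$ by a multiple of $\delta$, the function $\varphi$ retains a gap of order $\delta$ between them on most coordinates where $u_i-v_i=\sigma_i$. Reproducing the signs would thus force $\delta N=O(\sqrt{rN})$, which our choice of $\delta$ rules out.

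### 2.2 The Lower Bound (Section 5)

Following [SZ26], we take rows with a fixed number of ones and test them on sign vectors. Each omitted row leaves its own Fourier coefficient in the error, and Bonami's inequality turns many such coefficients into a large error.

## 3 Preliminaries

### 3.1 Notation

Let $[N]:=\{1,\dots,N\}$, and let $B_1^N$ be the unit ball of $\ell_1^N$. Scalar functions act on vectors coordinatewise. For a nonempty bounded set $V\subseteq\mathbb R^N$ and a uniform $\sigma\in\{-1,1\}^N$, put

$$
\mathcal R(V):=\mathbb E\Big[\sup_{v\in V}\langle\sigma,v\rangle\Big].
$$

Then $\mathcal R(\operatorname{conv}V)=\mathcal R(V)$, and $\mathcal R(t(V-V))=2t\,\mathcal R(V)$ for $t\ge0$. The *VC dimension* of $H\subseteq\{0,1\}^N$ is the largest size of a set of coordinates on which $H$ realizes every pattern.

### 3.2 Probability Tools

**Lemma 3.1** (VC bound [Dud78]; see [Ver18, proof of Theorem 8.3.23]). *There is an absolute constant $C_0$ such that every nonempty $H\subseteq\{0,1\}^N$ of VC dimension at most $r$, where $r\ge1$, satisfies $\mathcal R(H)\le C_0\sqrt{rN}$.*

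**Lemma 3.2** (Contraction [LT91, Section 4.2]). *If $\chi:\mathbb R\to\mathbb R$ is $1$-Lipschitz, then $\mathcal R(\chi(V))\le\mathcal R(V)$.*

*Proof.* We remove $\chi$ from one coordinate $i$ at a time. Fix the other signs, and let $T(v)$ be the contribution of the other coordinates. The average of the supremum over $\sigma_i$ is

$$
\tfrac12\sup_{v,v'}\big(\chi(v_i)-\chi(v_i')+T(v)+T(v')\big)\le\tfrac12\sup_{v,v'}\big(|v_i-v_i'|+T(v)+T(v')\big).
$$

By the symmetry between $v$ and $v'$, the absolute value can be dropped. This gives the same average without $\chi$ in coordinate $i$. ∎

**Lemma 3.3** (Stable variables [LT91, Chapter 5]). *For $0<p\le2$ there is a symmetric real random variable $\xi$ with $\mathbb E[e^{\mathrm is\xi}]=e^{-|s|^p}$ for all $s\in\mathbb R$.*

The last fact is needed only for the lower bound.

**Lemma 3.4** (Bonami's inequality [OD14, Section 9.1]). *A polynomial $P$ of degree at most $k$ in independent uniform signs satisfies $\mathbb E[P^4]\le9^k\,\mathbb E[P^2]^2$. Hence, by Hölder's inequality, $\mathbb E[|P|]\ge3^{-k}\,\mathbb E[P^2]^{1/2}$.*

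## 4 Row Sparsification Uniformly in $0<p\le2$

### 4.1 Main Result

The theorem follows by repeating the round of Lemma 4.2, whose constant is $C_1:=768\,C_0$.

**Theorem 4.1** (Uniform linear bound). *Let $0<p\le2$ and $0<\epsilon<1$. Every matrix of rank $r\ge1$ has a sparsifier with at most $R:=(32C_1)^2r/\epsilon^2$ rows.*

*Proof.* While more than $R$ nonzero rows remain, apply Lemma 4.2 to them and replace each $a_i$ by $w_i^{1/p}a_i$. This does not increase the rank.

Let $N_1>\dots>N_q>R$ be the numbers of nonzero rows at the start of the rounds. Since $N_{j+1}\le\frac78N_j$, the relative errors $\delta_j=C_1\sqrt{r/N_j}$ satisfy

$$
\sum_j\delta_j\le C_1\sqrt{r/R}\,\sum_{l\ge0}(7/8)^{l/2}\le16C_1\sqrt{r/R}=\epsilon/2 .
$$

Hence $\prod_j(1-\delta_j)\ge1-\epsilon$ and $\prod_j(1+\delta_j)\le e^{\epsilon/2}\le1+\epsilon$. Give each original row the product of the weights it received. ∎

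### 4.2 Deleting an Eighth of the Rows

For the rest of this section, fix $0<p\le2$ and nonzero vectors $a_1,\dots,a_N\in\mathbb R^n$ whose span has dimension at most $r$. Define

$$
f(x):=(|a_i^\top x|^p)_{i\in[N]},\qquad H:=\big\{(\mathbf 1\{a_i^\top y>1\})_{i\in[N]}:y\in\mathbb R^n\big\}.
$$

Let $K\subseteq[0,\infty)^N$ be the set of finite sums of vectors $f(x)$. It is a convex cone, because $tf(x)=f(t^{1/p}x)$ for $t\ge0$.

**Lemma 4.2** (One round). *Let $\delta:=C_1\sqrt{r/N}$. There is $w\in[0,2]^N$ with at least $N/8$ zero entries such that*

$$
\big|\langle w,f(x)\rangle-\|f(x)\|_1\big|\le\delta\|f(x)\|_1\qquad\text{for all }x\in\mathbb R^n.
$$

*Proof.* *Step 1: duality.* Define

$$
Q:=\Big\{\frac{f(x)}{\delta\|f(x)\|_1}:f(x)\ne0\Big\},\qquad B:=\operatorname{conv}\big(B_1^N\cup Q\cup(-Q)\big).
$$

The set $Q\subseteq K$ is a continuous image of the unit sphere of the row span. So $B$ is compact, convex and symmetric, with $0$ in its interior.

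Fix $\sigma\in\{-1,1\}^N$, and let $t>0$ be least with $\sigma\in tB$. Then $t\le\|\sigma\|_1=N$. A supporting hyperplane of $B$ at $\sigma/t$ gives a vector $z$ with $\langle z,\sigma\rangle=t$ and $|\langle z,b\rangle|\le1$ for all $b\in B$. In particular,

$$
\|z\|_\infty\le1,\qquad|\langle z,f(x)\rangle|\le\delta\|f(x)\|_1\quad\text{for all }x.\tag{1}
$$

Write $\sigma/t$ as a convex combination of points of $B_1^N$, $Q$ and $-Q$, and group the three kinds of terms. Points of $Q$ are nonnegative with $\ell_1$ norm $1/\delta$, so

$$
\sigma=e+u-v,\qquad u,v\in K,\qquad\|e\|_1+\delta\|u+v\|_1\le t\le N.\tag{2}
$$

By (1) and (2),

$$
t=\langle z,e\rangle+\langle z,u-v\rangle\le\|e\|_1+\delta\|u+v\|_1\le t .
$$

Equality forces $\langle z,e\rangle=\|e\|_1$, so $|z_i|=1$ whenever $e_i\ne0$.

Fix one such choice of $z,e,u,v$ for each $\sigma$. It is enough to find $\sigma$ with $|\operatorname{supp}e|\ge N/4$. One of the two vectors $w=\mathbf 1\pm z$ then has at least $N/8$ zero entries, and (1) bounds its error.

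*Step 2: comparison with halfspaces.* Put $M:=8/\delta$, and call $i$ *good* if $e_i=0$ and $u_i+v_i\le M$. By (2), at most $N/8$ indices have $u_i+v_i>M$. Thus at most $|\operatorname{supp}e|+N/8$ indices are not good.

Take $\varphi$ from Lemma 4.3. Since $u/M$ and $v/M$ lie in $K$, part (b) of that lemma gives

$$
d:=12M\big(\varphi(u/M)-\varphi(v/M)\big)\ \in\ D:=12M(\operatorname{conv}H-\operatorname{conv}H).
$$

The set $D$ does not depend on $\sigma$.

At a good index, $u_i/M$ and $v_i/M$ lie in $[0,1]$, and $u_i-v_i=\sigma_i$. Part (a) therefore gives $\sigma_id_i\ge1$. Let $\chi(s):=\max\{-1,\min\{s,1\}\}$. Then $\sigma_i\chi(d_i)$ equals $1$ at good indices and is at least $-1$ elsewhere, so

$$
\langle\sigma,\chi(d)\rangle\ge\frac{3N}4-2|\operatorname{supp}e| .
$$

Now average over $\sigma$, and apply Lemma 3.2 and then Lemma 3.1 with Lemma 4.3(c):

$$
\frac{3N}4-2\,\mathbb E[|\operatorname{supp}e|]\le\mathcal R(\chi(D))\le\mathcal R(D)=24M\,\mathcal R(H)\le\frac{192\,C_0\sqrt{rN}}{\delta}=\frac N4 .
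$$

Hence $\mathbb E[|\operatorname{supp}e|]\ge N/4$, and the required $\sigma$ exists. ∎

### 4.3 Sums of Energy Vectors as Random Halfspaces

**Lemma 4.3** (Halfspace representation). *Let $G$ be a standard Gaussian variable, and define*

$$
\varphi(t):=\tfrac12\big(1-\mathbb E[e^{-t|G|^p}]\big)\qquad(t\ge0).
$$

*(a) If $0\le s\le t\le1$, then $\varphi(t)-\varphi(s)\ge(t-s)/12$.*

*(b) If $u\in K$, then $\varphi(u)\in\operatorname{conv}H$.*

*(c) The VC dimension of $H$ is at most $r$.*

*Proof.* (a) The function $s\mapsto se^{-s}$ increases on $[0,1]$ and decreases on $[1,\infty)$, and $|G|^p$ lies between $G^2$ and $1$. So for $0\le t\le1$,

$$
2\varphi'(t)\ge\mathbb E[|G|^pe^{-|G|^p}]\ge\mathbb E[G^2e^{-G^2}]=3^{-3/2}>1/6 .
$$

(b) Write $u=\sum_kf(x_k)$. Let $Y:=\sum_k\xi_kx_k$, where the $\xi_k$ are independent copies of the variable in Lemma 3.3. Then

$$
\mathbb E[e^{\mathrm is\,a_i^\top Y}]=\prod_ke^{-|s|^p|a_i^\top x_k|^p}=e^{-u_i|s|^p}\qquad(s\in\mathbb R).
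$$

Let $\rho>0$ be a random variable with $\Pr[\rho\ge s]=e^{-s^2/2}$ for $s\ge0$, and take $Y,\rho,G$ independent. Then

$$
\Pr[|a_i^\top Y|\le\rho]=\mathbb E[e^{-(a_i^\top Y)^2/2}]=\mathbb E[e^{\mathrm iG\,a_i^\top Y}]=\mathbb E[e^{-u_i|G|^p}]=1-2\varphi(u_i).
$$

Since $Y$ is symmetric, $\Pr[a_i^\top(Y/\rho)>1]=\varphi(u_i)$ for every $i$. Thus $\varphi(u)$ is the mean of a random element of the finite set $H$.

(c) Any $r+1$ of the rows satisfy a nontrivial relation $\sum_i\lambda_ia_i=0$. We may assume $\sum_i\lambda_i\ge0$, and then some $\lambda_i$ is positive. Suppose that, among these rows, $a_i^\top y>1$ holds exactly when $\lambda_i>0$. Then

$$
0<\sum_i\lambda_i(a_i^\top y-1)=-\sum_i\lambda_i\le0 ,
$$

which is impossible. So $H$ misses a pattern on every set of $r+1$ coordinates. ∎

## 5 Row Lower Bounds for $0<p<2$

### 5.1 Main Result

The argument is that of [SZ26, Theorem 8.1(a)], with a slightly simpler instance.

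**Theorem 5.1** (Polynomial accuracy). *Fix $0<p<2$ and $\alpha>0$. There is $c_{p,\alpha}>0$ such that, for all $r\ge2$ and $r^{-\alpha}\le\epsilon\le1/2$,*

$$
c_{p,\alpha}\,r/\epsilon^2\le S_p(r,\epsilon)\le(32C_1)^2\,r/\epsilon^2 .
$$

*Proof.* Theorem 4.1 gives the second inequality. For the first, fix an odd integer $k\ge2\alpha$, and take $h$ and $\lambda\neq0$ from Lemma 5.2. Put

$$
L:=3^k(k+1)^p/|\lambda|,\qquad c:=\min\{(3k)^{-k},(2L)^{-2}\},\qquad d:=\lfloor c/\epsilon^2\rfloor,\qquad b:=\lfloor r/2\rfloor .
$$

If $d=0$, the matrix $I_r$ needs $r\ge cr/\epsilon^2$ rows. Otherwise $1\le d\le cr^k\le(r/(3k))^k$. It follows that $b\ge r/3\ge k$ and $d\le(b/k)^k\le\binom bk$.

*The instance.* Choose a family $\mathcal J$ of $d$ distinct $k$-element subsets of $[b]$, and write $y(J):=\sum_{j\in J}y_j$. Let $A_0$ have the $bd$ rows

$$
(x,y)\mapsto x_i+y(J)\qquad(i\in[b],\ J\in\mathcal J),
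$$

acting on $\mathbb R^b\times\mathbb R^b$. Its rank is at most $r$. A direct sum with an identity matrix makes the rank exactly $r$, and any sparsifier of that sum restricts to a sparsifier $w$ of $A_0$.

*Testing on signs.* For $x,y\in\{-1,1\}^b$, the error

$$
E(x,y):=\sum_{i,J}(w_{iJ}-1)|x_i+y(J)|^p
$$

is at most $\epsilon bd(k+1)^p$ in absolute value. Define $P_i(y):=\sum_J(w_{iJ}-1)h(y(J))$. Then $E(x,y)-E(-x,y)=2\sum_ix_iP_i(y)$. Choosing $x_i$ to match the sign of $P_i(y)$ gives

$$
\sum_i|P_i(y)|\le\epsilon bd(k+1)^p .\tag{3}
$$

*Counting omitted rows.* On the cube, $P_i$ is a multilinear polynomial of degree at most $k$. For $J\in\mathcal J$, its coefficient of $\prod_{j\in J}y_j$ is $\lambda(w_{iJ}-1)$. Let $m_i\le d$ be the number of $J$ with $w_{iJ}=0$. For uniform $y$, Parseval's identity and Lemma 3.4 give

$$
\mathbb E[|P_i(y)|]\ge3^{-k}|\lambda|\sqrt{m_i}\ge3^{-k}|\lambda|\,m_i/\sqrt d .
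$$

Averaging (3) now yields $\sum_im_i\le L\epsilon\sqrt d\cdot bd\le bd/2$. So at least $bd/2\ge cr/(12\epsilon^2)$ rows have positive weight. ∎

### 5.2 The Top Fourier Coefficient

**Lemma 5.2** (Nonvanishing coefficient). *Let $0<p<2$, let $k\ge1$ be odd, and put $h(s):=\frac12(|s+1|^p-|s-1|^p)$. For independent uniform signs $y_j$,*

$$
\lambda:=\mathbb E[y_1\cdots y_k\,h(y_1+\dots+y_k)]\ne0 .
$$

*Proof.* With one more sign $y_0$, we have $\lambda=\mathbb E[y_0\cdots y_k\,|y_0+\dots+y_k|^p]$. By scaling,

$$
|s|^p=\kappa_p\int_0^\infty(1-\cos ts)\,t^{-1-p}\,\mathrm dt
$$

for a constant $\kappa_p>0$. Also $\mathbb E[y_0\cdots y_k\,e^{\mathrm it(y_0+\dots+y_k)}]=(\mathrm i\sin t)^{k+1}$. Since $k+1$ is even,

$$
|\lambda|=\kappa_p\int_0^\infty\sin^{k+1}(t)\,t^{-1-p}\,\mathrm dt>0 .\qquad∎
$$

## AI Disclosure

Claude, an AI model made by Anthropic, developed the argument of Section 4 and wrote this paper.
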